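\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\amse}{\mathrm{AMSE}}
\newcommand{\afdp}{\mathrm{AFDP}}
\newcommand{\atpp}{\mathrm{ATPP}}
\newcommand{\hb}{\hat\beta}
\newcommand{\hB}{\hat B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Why Do Better Bridge Estimators Select Better?\\ A One-Column Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
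Wang, Weng and Maleki showed that, in proportional asymptotics with a Gaussian
design, thresholded bridge estimators are ranked by their estimation error: at a
fixed true positive proportion, a smaller mean square error gives a smaller
false discovery proportion. Their proof rests on the limiting distribution of
the estimator, which they import from the theory of approximate message passing.
We give a short proof of the whole result, that limit included. Monotonicity
reduces the distribution of one coefficient to a fit in which the coefficient is
frozen. Regressing one column of the design on the noise of that fit produces
both the Gaussian term and the Onsager correction. Two inner products then give
the state evolution equations. The argument has no iterative algorithm, minimax
comparison or derivative of the estimator. It covers every exponent $q\ge1$,
gives almost sure limits, and allows zero noise.
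\end{abstract}

\section{Introduction}

\subsection{Motivation and problem statement}

Let $y=X\beta+w$, where $X\in\R^{n\times p}$ and many entries of $\beta$ vanish.
For $q\ge1$ and $\lambda>0$, a bridge estimator is any
\begin{equation}\label{eq:bridge}
\hb\in\arg\min_{b\in\R^p}\ \tfrac12\|y-Xb\|^2+\lambda\sum_{j=1}^p|b_j|^q .
\end{equation}
The two-stage rule $(q,\lambda,s)$, with $s\in[0,\infty]$, selects the indices
with $\hb_j\ne0$ and $|\hb_j|\ge s$. The rule $(1,\lambda,0)$ is the ordinary
LASSO.

The main theorem of Wang, Weng and Maleki \cite[Theorems 3.1, 3.2 and Corollary
3.1]{WWM} says that, among rules of equal power, the best is the one whose first
stage has the least mean square error. The reason is that $\hb$ behaves like a
monotone function of $\beta+\tau Z$, where $Z$ is standard Gaussian and $\tau^2$
is an increasing affine function of the mean square error. Once this is known,
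the comparison takes a paragraph. All of the difficulty is in the Gaussian
description, which \cite{WWM} quotes from earlier work. This leads to our
question:
\begin{center}
\emph{Can the theorem be proved in a few pages, directly from the optimality
conditions?}
\end{center}

\subsection{Contribution}

We give such a proof. Write $r=y-X\hb$ for the residual. There are three ideas.
\begin{enumerate}
\item[(i)] \emph{Freeze a coefficient.} Let $D_j(b)$ be the inner product of the
column $X_j$ with the residual obtained when the $j$th coefficient is held at
$b$. This function is nonincreasing. Hence, to decide whether $X_j^Tr$ exceeds a
given level, it suffices to evaluate $D_j$ at one \emph{deterministic} point.
\item[(ii)] \emph{Regress the column on the noise.} The frozen fit sees $X_j$
only through $w-(b-\beta_j)X_j$. For Gaussian $w$, regressing $X_j$ on this
vector splits $D_j(b)$ into a conditionally Gaussian term and a drift. The drift
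is asymptotically $-\kappa(b-\beta_j)$, where $\kappa$ is the limit of
$\ip rw/\|w\|^2$.
\item[(iii)] \emph{Take two inner products.} Pairing $w=r+X(\hb-\beta)$ with $w$
and with $r$ gives the two equations that determine $\tau$ and $\kappa$.
\end{enumerate}
We carry this out after adding a little ridge penalty and a little Gaussian
noise. One perturbation inequality then removes both. Apart from textbook facts
on weak convergence and convex functions, we quote only Gaussian concentration
and the bound on the norm of a Gaussian matrix.

\subsection{Related work}

The proof in \cite{WWM} takes the limiting law of $\hb$ from
\cite{BM11,BM12,WMZ} and the limiting size of the LASSO support from
\cite{BBSC}. These results need state evolution for approximate message passing,
proved by induction over iterations, and then a proof that the iterates approach
the minimizer. A second route uses Gordon's comparison inequality and an
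analysis of an auxiliary min--max problem \cite{TAH,MM,CMW}. A third deletes rows
and columns and controls Taylor expansions of the estimator \cite{EK}. A fourth
differentiates the estimator with respect to the design and applies second-order
Stein formulas to the resulting traces \cite{BZ,Bel22}; see \cite{Bel26} for
recent work on general strongly convex penalties. In the present proof, steps
(ii) and (iii) take the place of each of these analyses.

Several ingredients have precedents. The closest to (i) is the work of Sengupta
and Janson \cite[Theorem 2.1]{SJ}, who freeze a LASSO coefficient and use
monotonicity to find its exact conditional law for a fixed design with $n\ge p$.
Pairing a Gaussian column with a residual computed without it is the basic step
of the cavity method \cite{EK} and of the exact test in \cite{CMW}. Our
uniqueness argument is an elementary form of the Hilbert space convexity used in
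\cite{CMW,BK}. The perturbation step follows the idea of
\cite[Lemma 3.1]{BM12}. The final comparison of two Gaussian tests is the one in
\cite{WWM}. What we have not seen elsewhere is the combination of (i) with (ii)
and (iii).

\section{Asymptotic Framework and Some Preliminaries}

\subsection{Asymptotic framework}

We say that an empirical law \emph{converges in $W_2$} if it converges weakly
and its second moment converges. This is convergence in the quadratic
Wasserstein distance.

\begin{definition}\label{def:model}
The vectors $\beta=\beta(p)$ and $w=w(p)$ are deterministic, and as
$p\to\infty$:
\begin{enumerate}
\item[(a)] $n/p\to\delta\in(0,\infty)$.
\item[(b)] The empirical law of the $\beta_j$ converges in $W_2$ to the law of a
variable $B$. The fraction of nonzero $\beta_j$ tends to
$\epsilon=\PP(B\ne0)\in(0,1)$.
\item[(c)] $\|w\|^2/n\to\sigma^2\in[0,\infty)$.
\item[(d)] The entries of $X$ are independent $N(0,1/n)$ variables.
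\end{enumerate}
\end{definition}

These conditions hold in the sparse model of \cite[Section 2]{WWM}. Let $G$ have
the law of $B$ given $B\neq0$, and let $Z\sim N(0,1)$ be independent of $B$ and
$G$.

The false discovery proportion of a rule is the fraction of selected indices
with $\beta_j=0$, with $0/0=0$. The true positive proportion is the fraction of
indices with $\beta_j\ne0$ that are selected. Their almost sure limits are
denoted by $\afdp(q,\lambda,s)$ and $\atpp(q,\lambda,s)$. The almost sure limit
of $\|\hb-\beta\|^2/p$ is denoted by $\amse(q,\lambda)$. The existence of these
limits is part of what we prove.

\subsection{The limiting law}

For $\mu\ge0$ put $J_\mu(b)=\lambda|b|^q+\mu b^2/2$. The bridge penalty is
$J_0$. For $\kappa>0$ let
\[
\eta(x)=\arg\min_b\ \tfrac\kappa2(b-x)^2+J_\mu(b),
\qquad\text{so that}\quad
b=\eta(x)\iff\kappa(x-b)\in\partial J_\mu(b).
\]
The map $\eta$ is odd, nondecreasing and $1$-Lipschitz. It is jointly continuous
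in $(x,\kappa,\lambda,\mu)$. Given $(\tau,\kappa)\in(0,\infty)^2$, set
\[
\rho=\kappa\tau,\qquad \hB=\eta(B+\tau Z),\qquad H=\hB-B,\qquad
U=\rho Z-\kappa H .
\]
Then $U\in\partial J_\mu(\hB)$. We call $(\tau,\kappa)$ a \emph{solution for
$(\lambda,\mu,\sigma)$} if
\begin{equation}\label{eq:se}
\tau^2=\sigma^2+\frac1\delta\E H^2,\qquad\qquad \tau=\rho+\frac1\delta\E[ZH].
\end{equation}
Gaussian integration by parts turns the second equation into
$\kappa=1-\E\eta'(B+\tau Z)/\delta$. Thus for $\mu=0$ these are the state
evolution equations of \cite{WWM}, whose parameter $\alpha$ is given by
$\alpha\tau^{2-q}=\lambda/\kappa$.

\begin{theorem}\label{thm:law}
Let $q\ge1$ and $\lambda>0$. There is exactly one solution $(\tau,\kappa)$ for
$(\lambda,0,\sigma)$. Almost surely, the empirical law of
$(\beta_j,\hb_j,X_j^Tr)$ converges in $W_2$ to the law of $(B,\hB,U)$. In
particular,
\begin{equation}\label{eq:amse}
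\amse(q,\lambda)=\delta(\tau^2-\sigma^2).
\end{equation}
\end{theorem}

This is the known description discussed above. We prove it in Appendix
\ref{app:law}.

\section{Main Result}

\subsection{Comparing two selection rules}

\begin{theorem}\label{thm:main}
In the setting of Definition \ref{def:model}, the limits $\amse$, $\afdp$ and
$\atpp$ exist for every rule, and the following hold.
\begin{enumerate}
\item[(i)] Suppose the rules $(q_1,\lambda_1,s_1)$ and $(q_2,\lambda_2,s_2)$
have the same $\atpp$, equal to $\zeta$. If $0<\zeta<1$, then
\[
\afdp(q_1,\lambda_1,s_1)<\afdp(q_2,\lambda_2,s_2)
\iff \amse(q_1,\lambda_1)<\amse(q_2,\lambda_2).
\]
If $\zeta\in\{0,1\}$, the two rules have the same $\afdp$.
\item[(ii)] The map $s\mapsto\atpp(q,\lambda,s)$ is a decreasing bijection from
$[0,\infty]$ onto $[0,\atpp(q,\lambda,0)]$. If $q>1$, then
$\atpp(q,\lambda,0)=1$.
\item[(iii)] The map $\lambda\mapsto\atpp(1,\lambda,0)$ is continuous on
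$(0,\infty)$ and tends to $0$ as $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:main}.

\subsection{Optimal tuning and the choice of $q$}

As in \cite{WWM}, let $\lambda_q^*$ denote a minimizer of $\amse(q,\cdot)$.
Parts (a), (b) and (c) below are Theorem 3.1, Theorem 3.2 and Corollary 3.1 of
that paper.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $q>1$ and $\zeta\in[0,1]$. For each $\lambda>0$ there is a unique
threshold giving $\atpp=\zeta$. The resulting $\afdp$ is minimized at
$\lambda_q^*$. For $0<\zeta<1$, its minimizers are exactly those of
$\amse(q,\cdot)$.
\item[(b)] Let $0\le\zeta\le\atpp(1,\lambda_1^*,0)$. Some ordinary LASSO has
$\atpp=\zeta$, where $\zeta=0$ corresponds to $\lambda=\infty$. There is a unique
$s_\zeta$ with $\atpp(1,\lambda_1^*,s_\zeta)=\zeta$. The rule
$(1,\lambda_1^*,s_\zeta)$ has the least $\afdp$ among all ordinary and two-stage
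LASSO rules at this level.
\item[(c)] Let $q_1,q_2\ge1$ and
$\amse(q_1,\lambda_{q_1}^*)<\amse(q_2,\lambda_{q_2}^*)$. At every $\atpp$ level
that both optimally tuned methods attain, the $\afdp$ of the first is at most
that of the second.
\end{enumerate}
\end{corollary}

\begin{remark}
The restriction to attained levels in (c) matters only when an exponent equals
$1$. It is implicit in \cite{WWM}, since otherwise the threshold is undefined.
\end{remark}

\section{Conclusion}

The link between estimation and selection follows from the behaviour of one
column of the design. The correction $\kappa$ is usually computed as a trace or
a count of active variables. Here it is the regression coefficient of the
residual on the noise, which is why the estimator never has to be
differentiated. The expansions of the optimal $\amse$ in special regimes
\cite[Theorems 3.3--3.8]{WWM} are separate calculations about \eqref{eq:se}, and
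we have not revisited them.

\appendix
\begin{center}\large\bfseries Supplementary material\end{center}

\section{Organization}

Appendix \ref{app:prelim} states the two quoted facts and proves two auxiliary
lemmas. Appendix \ref{app:law} proves Theorem \ref{thm:law}; its core is in
Sections \ref{sec:freeze}--\ref{sec:close}. Appendix \ref{app:main} deduces
Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Preliminaries}\label{app:prelim}

\subsection{Notation and Gaussian facts}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of
a matrix, and $\Rightarrow$ for convergence in law. Constants $C,c>0$ do not
depend on $p$. Let $A$ be an $n\times m$ matrix with independent $N(0,1/n)$
entries, and let $t>0$.
\begin{enumerate}
\item[(F1)] If $f$ is $L$-Lipschitz in the Frobenius norm, then
$\PP(|f(A)-\E f(A)|>t)\le2e^{-nt^2/(2L^2)}$ \cite[Theorem 5.6]{BLM}.
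\item[(F2)] $\PP(\|A\|>1+\sqrt{m/n}+t)\le e^{-nt^2/2}$ \cite[Theorem II.13]{DS}.
\end{enumerate}
Put $K=3+\delta^{-1/2}$. By (F2), almost surely $\|X\|\le K$ for all large $p$.

\subsection{The scalar equations}

\begin{lemma}\label{lem:scalar}
Fix $q\ge1$.
\begin{enumerate}
\item[(a)] There is at most one solution for each $(\lambda,\mu,\sigma)$.
\item[(b)] For $\lambda$ bounded away from $0$ and $\sigma$ bounded, all
solutions lie in one compact subset of $(0,\infty)^2$.
\item[(c)] Suppose $(\lambda_k,\mu_k,\sigma_k)\to(\lambda,\mu,\sigma)$ with
$\lambda>0$, and each term has a solution. Then these solutions converge to a
solution for $(\lambda,\mu,\sigma)$, and the corresponding $(\hB,U)$ converge in
$L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Build two solutions on the same $(B,Z)$, and mark the second with primes.
Put $k_\pm=(\kappa\pm\kappa')/2$. Then
\[
\kappa H-\kappa'H'=k_+(H-H')+k_-(H+H'),\qquad
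\rho-\rho'=k_+(\tau-\tau')+k_-(\tau+\tau').
\]
Monotonicity of $\partial J_\mu$ and \eqref{eq:se} give
\[
0\le\frac1\delta\E[(U-U')(H-H')]
=-(\rho-\rho')^2-k_+\Big[\frac1\delta\E(H-H')^2-(\tau-\tau')^2\Big].
\]
The bracket is nonnegative by the triangle inequality, because $\tau$ is the
norm of $(\sigma,H/\sqrt\delta)$ in $\R\oplus L^2$. So $\rho=\rho'$ and equality
holds in the triangle inequality. Hence $H'/\tau'=H/\tau$, and therefore $U'=U$.

If $J_\mu$ is strictly convex, $U$ determines $\hB$, so $H=H'$ and $\tau=\tau'$.
Otherwise $q=1$ and $\mu=0$. The event $\{B\ne0,\ |B+\tau Z|<\lambda/\kappa\}$
then has positive probability. On it $|U|<\lambda$, so $H=H'=-B\ne0$, and again
$\tau=\tau'$. In both cases $\kappa=\kappa'$ follows.

(b) As $\eta$ is nondecreasing, $\E[ZH]=\E[Z\hB]\ge0$, so $\rho\le\tau$. From
\eqref{eq:se} we have $\sigma\le\tau$ and $\E H^2\le\delta\tau^2$. Thus
\[
\E[UH]=\delta(\kappa\sigma^2-\rho^2)\le\delta(\rho\sigma-\rho^2),\qquad
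\E[UB]=-\kappa\E[HB]\le\rho\,(\delta\,\E B^2)^{1/2}.
\]
Adding these and using $U\hB\ge\lambda|\hB|^q$, we obtain
\[
\lambda\E|\hB|^q+\delta\rho^2\le C\rho .
\]
So $\rho$ and $\E|\hB|$ are bounded. Note that $\E[ZV_k]\to0$ whenever $V_k$ is
bounded in $L^2$ and tends to $0$ in $L^1$, as one sees by truncating $Z$.

If $\tau\to\infty$ along a sequence of solutions, this applies to $\hB/\tau$ and
gives $1=\rho/\tau+\E[Z\hB]/(\delta\tau)\to0$. So $\tau$ is bounded. If
$\rho\to0$, it applies to $\hB$ and gives $\tau\to0$. Then both $\hB$ and $H$
tend to $0$ in $L^1$, which contradicts $\PP(B\ne0)>0$. Hence
$c\le\rho\le\tau\le C$, which proves (b).

(c) By (b), $|\hB|\le|B|+C|Z|$. By dominated convergence, every limit point of
the solutions is a solution. Now use (a), and dominated convergence once more.
\end{proof}

\subsection{Nearly sparse vectors}

The next estimate is standard in compressed sensing. We include its proof.

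\begin{lemma}\label{lem:sparse}
For $0<\theta<1$ there is a $C$ such that, almost surely for all large $p$,
\[
\|b\|\le C\big(\|Xb\|+p^{-1/2}\|b_{T^c}\|_1\big)
\qquad\text{for all }b\in\R^p\text{ and all }|T|\le\theta n .
\]
\end{lemma}

\begin{proof}
Let $\theta'=(1+\theta)/2$ and $0<c<1$. The unit vectors with at most $\theta'n$
nonzero entries have a $c$-net of size at most $2^p(3/c)^{\theta'n}$. For a
fixed unit vector $b$, Markov's inequality gives
\[
\PP(\|Xb\|\le x)\le e^{n/2}\,\E e^{-n\|Xb\|^2/(2x^2)}\le(\sqrt e\,x)^n .
\]
Take $x=(K+1)c$. As $\theta'<1$, the union bound over the net is at most
$e^{-n}$ when $c$ is small. Hence, almost surely for large $p$, we have
$\|Xb\|\ge c\|b\|$ for all $b$ with at most $\theta'n$ nonzero entries.

For general $b$, form $S$ by adding to $T$ the positions of the
$m=\lfloor(\theta'-\theta)n\rfloor$ largest $|b_j|$ outside $T$, or all of them
if fewer remain. Then $\|b_{S^c}\|\le\|b_{T^c}\|_1/\sqrt m$ and
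$c\|b_S\|\le\|Xb\|+K\|b_{S^c}\|$.
\end{proof}

\section{Proof of Theorem \ref{thm:law}}\label{app:law}

\subsection{Roadmap of the proof}

Sections \ref{sec:conc}--\ref{sec:close} prove the following version, in which
the penalty is strongly convex and the noise is Gaussian. Section
\ref{sec:remove} removes these two assumptions.

\begin{proposition}\label{prop:reg}
Let $\mu>0$ and $\sigma>0$. Let $w=\sigma g$, where $g\sim N(0,I_n)$ is
independent of $X$, and let $\hb$ minimize
$\frac12\|y-Xb\|^2+\sum_jJ_\mu(b_j)$. Then there is a solution for
$(\lambda,\mu,\sigma)$. Almost surely, the empirical law of
$(\beta_j,\hb_j,X_j^Tr)$ converges in $W_2$ to the law of $(B,\hB,U)$.
\end{proposition}

Write $u=X^Tr$ and $\omega=X^Tw$. The optimality condition is
$u_j\in\partial J_\mu(\hb_j)$. Since $J_\mu$ is strongly convex,
$\varphi=(\partial J_\mu)^{-1}$ is a nondecreasing $1/\mu$-Lipschitz function on
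$\R$ with $\varphi(0)=0$. Thus $\hb_j=\varphi(u_j)$.

\subsection{Concentration}\label{sec:conc}

Let $A=[X,\,g/\sqrt n]$ and $\cE=\{\|A\|\le K\}$. By (F2),
$\PP(\cE^c)\le e^{-n/2}$ for large $p$. On $\cE$, comparison with $b=0$ gives
$\|r\|^2+\mu\|\hb\|^2\le\|y\|^2\le Cp$. For $A,A'\in\cE$, strong convexity gives
\[
\mu\|\hb-\hb'\|\le\big\|X^T(y-X\hb')-X'^T(y'-X'\hb')\big\|
\le C\sqrt p\,\|A-A'\| .
\]
So $\hb,r,u,w,\omega$, each divided by $\sqrt p$, are bounded Lipschitz functions
of $A\in\cE$, uniformly in $p$. The same holds for each of the statistics
\[
Q=\frac{\|r\|^2}n,\qquad Q=\frac{\ip rw}n,\qquad
Q=\frac1p\sum_j\psi(\beta_j,\hb_j,u_j,\omega_j),
\]
where $\psi$ is a bounded Lipschitz function or a quadratic form. Extend $Q$
from $\cE$ to a bounded Lipschitz function of all matrices. Then (F1) and the
Borel--Cantelli lemma give
\begin{equation}\label{eq:conc}
Q-\E[Q\mathbf 1_\cE]\to0\qquad\text{almost surely.}
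\end{equation}
Pass to any subsequence along which the first two expectations converge. This
defines constants $\rho\ge0$ and $\kappa\in\R$ such that, almost surely,
\begin{equation}\label{eq:gram}
\frac1n\begin{pmatrix}\|r\|^2&\ip rw\\ \ip rw&\|w\|^2\end{pmatrix}
\longrightarrow
\Sigma=\begin{pmatrix}\rho^2&\kappa\sigma^2\\ \kappa\sigma^2&\sigma^2\end{pmatrix}.
\end{equation}
Let $(\xi,\Omega)\sim N(0,\Sigma)$ be independent of $B$.

\subsection{Freezing one coefficient}\label{sec:freeze}

Fix $j$. For $v\in\R^n$, fit the response $X_{-j}\beta_{-j}+v$ on the columns
other than $j$, with penalty $J_\mu$. Call the coefficient vector $\gamma(v)$ and
the residual $R(v)$. The map $R$ depends on $X_{-j}$ only. The optimality
conditions and monotonicity of $\partial J_\mu$ give
$\ip{R(v)-R(v')}{X_{-j}(\gamma(v)-\gamma(v'))}\ge0$, that is,
\begin{equation}\label{eq:firm}
\|R(v)-R(v')\|^2\le\ip{R(v)-R(v')}{v-v'} .
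\end{equation}
When the $j$th coefficient is frozen at $b$, the residual is
$R(w-(b-\beta_j)X_j)$. At $b=\hb_j$ this equals $r$. Define
\[
D_j(b)=\ip{X_j}{R(w-(b-\beta_j)X_j)} .
\]
By \eqref{eq:firm}, $R$ is $1$-Lipschitz, and $D_j$ is nonincreasing and
$\|X_j\|^2$-Lipschitz. Since $u_j=D_j(\hb_j)=D_j(\varphi(u_j))$, the number $u_j$
is the fixed point of the nonincreasing map $D_j\circ\varphi$. Therefore
\begin{equation}\label{eq:switch}
u_j>x\iff D_j(\varphi(x))>x\qquad\text{for every }x\in\R .
\end{equation}
The fixed point lies between $0$ and $D_j(\varphi(0))=D_j(0)$. So, on $\cE$,
\begin{equation}\label{eq:dom}
\mu|\hb_j|\le|u_j|\le|D_j(\beta_j)|+K^2|\beta_j| .
\end{equation}
Given $(X_{-j},w)$, the variable $D_j(\beta_j)=\ip{X_j}{R(w)}$ is centered
Gaussian with variance $\|R(w)\|^2/n\le\|X_{-j}\beta_{-j}+w\|^2/n$. Hence its
fourth moment is bounded uniformly in $j$ and $p$. The same is true of
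$\omega_j=\ip{X_j}{w}$.

\subsection{Regressing the column on the noise}\label{sec:regress}

Consider any further subsequence and indices $j=j(p)$ with
$\beta_j\to b_0\in\R$. We claim that for each fixed $b$,
\begin{equation}\label{eq:key}
\big(D_j(b),\,\omega_j\big)\Rightarrow\big(\xi-\kappa(b-b_0),\,\Omega\big).
\end{equation}
Put
\[
t=b-\beta_j,\qquad v=w-tX_j,\qquad a_n=\frac{t}{n\sigma^2+t^2},\qquad
\tilde X=X_j+a_nv .
\]
The Gaussian vectors $\tilde X$ and $v$ are uncorrelated. So $\tilde X$ is
independent of $(v,X_{-j})$, and hence of $(R(v),v)$. Its entries are
independent, with variance $\sigma^2/(n\sigma^2+t^2)\sim1/n$. We have the exact
identities
\begin{align*}
D_j(b)&=\ip{\tilde X}{R(v)}-a_n\ip{v}{R(v)},\\
\omega_j&=\ip{\tilde X}{v}-a_n\|v\|^2+t\|X_j\|^2 .
\end{align*}
Now $\|v-w\|=|t|\,\|X_j\|$ and $\|R(v)-r\|\le|b-\hb_j|\,\|X_j\|$. By
\eqref{eq:dom}, both are bounded in probability. So \eqref{eq:gram} holds in
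probability with $(R(v),v)$ in place of $(r,w)$. Conditioning on $(v,X_{-j})$
shows that $(\ip{\tilde X}{R(v)},\ip{\tilde X}{v})\Rightarrow(\xi,\Omega)$. Since
$na_n\to(b-b_0)/\sigma^2$, the remaining terms tend in probability to
$-\kappa(b-b_0)$ in the first line and to $0$ in the second. This proves
\eqref{eq:key}.

Because $D_j(1)\le D_j(0)$, \eqref{eq:key} forces $\kappa\ge0$. Thus the
continuous map $x\mapsto\xi-\kappa(\varphi(x)-b_0)$ is nonincreasing. It has a
unique fixed point $U_{b_0}$, which is continuous in $(b_0,\xi)$. By
\eqref{eq:switch} and \eqref{eq:key}, for every $z$ and all but countably many
$x$,
\[
\PP(u_j>x,\ \omega_j\le z)\to
\PP\big(\xi-\kappa(\varphi(x)-b_0)>x,\ \Omega\le z\big)
=\PP(U_{b_0}>x,\ \Omega\le z).
\]
Hence $(\hb_j,u_j,\omega_j)\Rightarrow(\varphi(U_{b_0}),U_{b_0},\Omega)$.

\subsection{Closing the equations}\label{sec:close}

Set $U=U_B$, $\hB=\varphi(U)$ and $H=\hB-B$. By construction,
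\begin{equation}\label{eq:limitkkt}
U=\xi-\kappa H\in\partial J_\mu(\hB).
\end{equation}
The indices in Section \ref{sec:regress} were arbitrary. By compactness, the
convergence there is uniform over $\{j:|\beta_j|\le M\}$ for each $M$. So for an
independent uniform index $I$,
\[
(\beta_I,\hb_I,u_I,\omega_I)\Rightarrow(B,\hB,U,\Omega).
\]
The variables $\beta_I^2$ are uniformly integrable by Definition
\ref{def:model}(b). By \eqref{eq:dom} and the fourth moment bounds, so are the
squares of the other three coordinates, restricted to $\cE$. Therefore
$\E[\mathbf 1_\cE\,\psi(\beta_I,\hb_I,u_I,\omega_I)]\to\E\psi(B,\hB,U,\Omega)$
for every $\psi$ in Section \ref{sec:conc}. Apply \eqref{eq:conc} to countably
many such $\psi$. We find that, almost surely along the subsequence, the
empirical law of $(\beta_j,\hb_j,u_j,\omega_j)$ converges in $W_2$ to the law of
$(B,\hB,U,\Omega)$.

Now pair $w=r+X(\hb-\beta)$ with $w$ and with $r$:
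\[
\|w\|^2=\ip rw+\ip{\omega}{\hb-\beta},\qquad
\ip rw=\|r\|^2+\ip{u}{\hb-\beta}.
\]
Dividing by $n$ and taking limits gives
\begin{equation}\label{eq:pair}
\sigma^2=\kappa\sigma^2+\frac1\delta\E[\Omega H],\qquad
\kappa\sigma^2=\rho^2+\frac1\delta\E[UH].
\end{equation}
The variable $H$ is a function of $(B,\xi)$. If $\kappa=0$, then $\Omega$ is
independent of $H$, and the first equation gives $\sigma=0$. So $\kappa>0$. As
$\Sigma$ is positive semidefinite, $\rho\ge\kappa\sigma>0$.

Put $\tau=\rho/\kappa$ and $Z=\xi/\rho$. Then \eqref{eq:limitkkt} says that
$\hB=\eta(B+\tau Z)$. Since $\E[\Omega\mid B,\xi]=\sigma^2Z/\tau$, the first
equation of \eqref{eq:pair} reads $\tau=\rho+\E[ZH]/\delta$. The second then
reads
\[
\kappa\sigma^2=\rho^2+\rho(\tau-\rho)-\frac\kappa\delta\E H^2
=\kappa\Big(\tau^2-\frac1\delta\E H^2\Big).
\]
These are the equations \eqref{eq:se}. By Lemma \ref{lem:scalar}(a), the
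constants $(\rho,\kappa)$ do not depend on the subsequence chosen in Section
\ref{sec:conc}. So that subsequence can be taken to be the whole sequence, and
Proposition \ref{prop:reg} follows.\qed

\subsection{Removing the ridge term and the Gaussian noise}\label{sec:remove}

Return to Definition \ref{def:model} and the estimator \eqref{eq:bridge}. Draw
$g\sim N(0,I_n)$ independently of $X$, and choose an orthogonal matrix $O=O(g)$
with $Ow=\|w\|g/\|g\|$. Replacing $(X,w)$ by $(OX,Ow)$ changes neither $\hb$ nor
$u=X^Tr$. The matrix $OX$ has the law of $X$ and is independent of $g$. So we may
assume that $\|w-\sigma g\|=o(\sqrt n)$ almost surely.

Let $\mu\to0$ through the values $1/k$. Let $\hb^\mu,r^\mu,u^\mu$ come from the
penalty $J_\mu$ and the noise $(\sigma+\mu)g$. Proposition \ref{prop:reg} gives
their limits $(\hB^\mu,U^\mu)$. By Lemma \ref{lem:scalar}, there is exactly one
solution $(\tau,\kappa)$ for $(\lambda,0,\sigma)$, and
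$(\hB^\mu,U^\mu)\to(\hB,U)$ in $L^2$. Put
\[
\Delta=\hb-\hb^\mu,\qquad e=w-(\sigma+\mu)g .
\]
Then $\|e\|\le2\mu\sqrt n$ for large $p$, and $u-u^\mu=X^T(e-X\Delta)$. It
therefore suffices to prove that, almost surely,
\begin{equation}\label{eq:goal}
\lim_{\mu\to0}\ \limsup_{p\to\infty}\ \|\Delta\|/\sqrt p=0 .
\end{equation}

Let $\bar u=u^\mu-\mu\hb^\mu$, so that $\bar u_j\in\partial J_0(\hb_j^\mu)$. For
large $p$,
\begin{equation}\label{eq:basic}
\|X\Delta\|^2+\sum_j(u_j-\bar u_j)\Delta_j
=\ip{X^Te+\mu\hb^\mu}{\Delta}\le C\mu\sqrt p\,\|\Delta\| ,
\end{equation}
where $C$ does not depend on $\mu$. Every term on the left is nonnegative.

We next choose a closed set $F\subset\R^2$ with $\PP((\hB,U)\in F)<\delta$ and
the following property. For each $\nu>0$ there is a $c>0$, not depending on
$\mu$, such that
\begin{equation}\label{eq:curv}
(u_j-\bar u_j)\Delta_j\ge c\,(|\Delta_j|-\nu)
\qquad\text{for all }j\notin T:=\{i:(\hb_i^\mu,\bar u_i)\in F\}.
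\end{equation}
\begin{itemize}
\item If $q>1$, take $F=\{(b,x):|b|\ge M\}$ with $M$ large. Then \eqref{eq:curv}
holds with $c$ the minimum of $|J_0'(b\pm\nu)-J_0'(b)|$ over $|b|\le M$ and both
signs. This is positive because $J_0'$ is continuous and strictly increasing.
\item If $q=1$, then
$\PP(|U|\ge\lambda)=\E\eta'(B+\tau Z)=\delta(1-\kappa)<\delta$. So we may take
$F=\{(b,x):|x|\ge\lambda-c\}$ with $c>0$ small. For $j\notin T$ we have
$\hb_j^\mu=0$ and $u_j\Delta_j=\lambda|\Delta_j|$, which gives \eqref{eq:curv}.
\end{itemize}
Since $F$ is closed, the portmanteau theorem gives
$\limsup_{\mu\to0}\limsup_p|T|/p<\delta$. So there is a $\theta<1$, not depending
on $\nu$, such that $|T|\le\theta n$ for all small $\mu$ and then all large $p$.

Put $d=\|\Delta\|/\sqrt p$. By \eqref{eq:basic} and \eqref{eq:curv},
\[
\|X\Delta\|^2\le C\mu dp,\qquad\|\Delta_{T^c}\|_1\le(\nu+C\mu d/c)\,p .
\]
Lemma \ref{lem:sparse} now yields $d\le C(\sqrt{\mu d}+\nu+\mu d/c)$, with $C$
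independent of $\mu$ and $\nu$. Use $C\sqrt{\mu d}\le d/4+C^2\mu$, and take $\mu$
so small that $C\mu/c\le1/4$. Then $d\le2C(\nu+C\mu)$ for large $p$. As $\nu$ is
arbitrary, \eqref{eq:goal} follows. This proves the $W_2$ convergence in Theorem
\ref{thm:law}, and \eqref{eq:amse} follows from \eqref{eq:se}.\qed

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
\label{app:main}

\subsection{Proof of Theorem \ref{thm:main}}

Put $x_j=\hb_j+u_j/\kappa$. The optimality condition says exactly that
$\hb_j=\eta(x_j)$. By Theorem \ref{thm:law}, the empirical law of
$(\beta_j,x_j)$ converges almost surely to the law of $(B,B+\tau Z)$. For
$s<\infty$ define
\[
t(s)=s+\lambda q\,s^{q-1}/\kappa,\qquad a=t(s)/\tau ,
\]
where $s^{q-1}$ means $1$ when $q=1$. The rule selects $j$ if and only if
$|x_j|\ge t(s)$, with strict inequality when $s=0$. This includes the ordinary
LASSO.

Apply the portmanteau theorem to the closed sets $\{0\}\times\{|x|\ge t(s)\}$ and
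$\{0\}\times\{|x|\le t(s)\}$. The two upper bounds add up to $1-\epsilon$, which
is the limiting fraction of null indices. Hence the number of false discoveries,
divided by $p$, tends to $(1-\epsilon)\PP(|Z|>a)$. The number of all discoveries,
divided by $p$, tends to $\PP(|B+\tau Z|>t(s))$, because $B+\tau Z$ has no atoms.
Therefore
\begin{equation}\label{eq:roc}
\atpp=\PP(|G/\tau+Z|>a),\qquad
\afdp=\frac{(1-\epsilon)\PP(|Z|>a)}{(1-\epsilon)\PP(|Z|>a)+\epsilon\,\atpp}.
\end{equation}
For $s=\infty$ both quantities are $0$.

(i) Let $0<\zeta<1$, so that $0<a<\infty$. The probability $\PP(|G/\tau+Z|>a)$ is
strictly decreasing in $a$. It is also strictly decreasing in $\tau$. Indeed,
$G\ne0$, and $m\mapsto\PP(|m+Z|>a)$ is even with derivative
$\phi(a-m)-\phi(a+m)>0$ for $m>0$, where $\phi$ is the standard normal density.
So the equation $\atpp=\zeta$ makes $a$ a strictly decreasing function of $\tau$,
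and this function is the same for all rules. By \eqref{eq:roc} and
\eqref{eq:amse}, $\afdp$ is then a strictly increasing function of $\amse$. If
$\zeta=1$, then $a=0$ and $\afdp=1-\epsilon$. If $\zeta=0$, then $s=\infty$ and
$\afdp=0$.

(ii) The function $t(s)$ is continuous and increases strictly to $\infty$. If
$q>1$, then $t(0)=0$. Now use \eqref{eq:roc}.

(iii) Here $a=\lambda/(\kappa\tau)$. Lemma \ref{lem:scalar}(c) gives continuity
in $\lambda$. For $\lambda\ge1$, Lemma \ref{lem:scalar}(b) keeps $(\tau,\kappa)$
in a compact subset of $(0,\infty)^2$. So $a\to\infty$ and $\atpp\to0$ as
$\lambda\to\infty$.\qed

\subsection{Proof of Corollary \ref{cor:main}}

The existence and uniqueness of the thresholds is Theorem \ref{thm:main}(ii).
The ordinary LASSO in (b) exists by Theorem \ref{thm:main}(iii) and the
intermediate value theorem on $[\lambda_1^*,\infty]$. Each comparison of $\afdp$
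in (a), (b) and (c) is an instance of Theorem \ref{thm:main}(i).\qed

\end{document}
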